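\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\SCLEQ}{\text{SCL(EQ)}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\gnd}{\operatorname{gnd}}
\newcommand{\mgu}{\operatorname{mgu}}
\newcommand{\tord}{\prec_{\Gamma^*}}
\newcommand{\nf}[1]{{\downarrow_{#1}}}
\newcommand{\calcrule}[4]{\par\medskip\noindent{\bfseries #1}\quad
  $#2\;\Rightarrow\;#3$\par\nopagebreak\smallskip\noindent #4\par}

\begin{document}
\title{A Short Completeness Proof for SCL(EQ)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the refutational completeness of \SCLEQ, the clause
learning calculus of Leidinger and Weidenbach for first-order logic with
equality. The original proof obtains termination from the non-redundancy of
learned clauses. Ours needs a more elementary fact: a learned clause forbids the
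decision or propagation that caused its conflict. Non-redundancy becomes a
corollary. The original statement requires one correction. We exhibit a regular
run that halts at a conflict clause of level zero instead of $\bot$. Such a
clause already proves unsatisfiability, and we show that there is no other
exception.
\keywords{First-Order Logic with Equality \and Clause Learning \and Completeness.}
\end{abstract}

\section{Introduction}

Conflict driven clause learning (CDCL)~\cite{MSS96} builds a partial model, the
\emph{trail}, and learns a clause whenever the trail falsifies the clause set.
The SCL calculi~\cite{FW19,BSW23} carry this scheme over to first-order logic,
with a ground trail and non-ground learned clauses. \SCLEQ~\cite{LW22} adds
equality. Its trail consists of equations and inequations below a ground term
$\beta$, and it analyzes conflicts by paramodulation. The main theorem
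of~\cite{LW22} states that if the ground instances below $\beta$ are
unsatisfiable, then every regular run that keeps $\beta$ fixed terminates by
deriving $\bot$.

The proof in~\cite{LW22} first verifies that an ordering given by eleven cases is
total and well-founded. It then establishes invariants about backtracking and
decisions, uses them to show that learned clauses are non-redundant in that
ordering, and deduces termination from non-redundancy. Further lemmas show that
conflict resolution does not get stuck and eventually backtracks.

We count \emph{moves} instead, where a move is the extension of a particular
trail by a particular decision or propagation. Below $\beta$ there are finitely
many moves. Every conflict that needs analysis directly follows a move, and once
a clause has been learned from it, the regularity conditions forbid that move
for the rest of the run. So only finitely many clauses are learned. It remains
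to check that a run can always continue until it has a refutation. For this we
describe the ordering by a single number, the length of the shortest trail prefix
that defines a literal.

For an example, take the clauses
\begin{center}
$C_1 := a\approx b\lor c\approx d \qquad
 C_2 := f(a)\not\approx f(b)\lor g(a)\not\approx g(b)$
\end{center}
and decide $a\approx b$ on the empty trail. This falsifies $C_2$, and conflict
resolution yields the clause $a\not\approx b$. From now on $a\not\approx b$ can be
propagated on the empty trail. A regular run never decides the complement of such
a literal, so this move does not occur again.

One point of the original statement has to be corrected. A false clause of level
zero, that is, one that is false before the first decision, proves
unsatisfiability, and rule Conflict accordingly turns it into $\bot$. An
auxiliary lemma of~\cite{LW22} asserts that no such clause arises later, during
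conflict resolution. Example~\ref{ex:stuck} shows that one can arise and that the
run can then be stuck, so the theorem is false if read literally. We prove it
with all conflict clauses of level zero counted as $\bot$. The rules, the notion
of regularity and the hypotheses stay as they are.

\paragraph{Related Work:} The calculus and the theorem are due to Leidinger and
Weidenbach. We refer throughout to the arXiv version of~\cite{LW22}, and have not
checked whether Example~\ref{ex:stuck} also applies to the later
presentations~\cite{LW23,Lei24}. None of their lemmas is assumed here, but we
reuse several of their ideas: normalizing grounding substitutions, distinguishing
whether Skip has been applied, taking the last step of a refutation as the next
conflict clause, and reading a model off a final trail.

That a learned clause keeps the search from repeating a conflict is the basic
idea of CDCL~\cite{MSS96}. Termination of propositional CDCL can be derived from
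the fact that no clause is learned twice~\cite{Wei15,BFW16}, and Pipatsrisawat and
Darwiche~\cite{PD08} observed that asserting clauses enable new propagations. Our
notion of blocking adapts these ideas to \SCLEQ.

For SCL without equality, Bromberger, Schwarz and Weidenbach~\cite{BSW23} give
detailed proofs. Bromberger, Desharnais and Weidenbach~\cite{BDW23} formalize the
calculus, with a termination argument based on non-redundancy. Briefs and
Weidenbach~\cite{BW26} combine non-ground learning with SMT solving and leave
equality to a theory solver. The strategies of~\cite{BSW23,BW26} exclude a
conflict directly after a decision. \SCLEQ\ permits it, as in the example above.

As in~\cite{LW22}, the proofs are collected in an Appendix.
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:calculus} presents
the calculus. Section~\ref{sec:complete} develops soundness, completeness and
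non-redundancy, and Section~\ref{sec:discussion} discusses the assumptions used.

\section{Preliminaries}\label{sec:prelim}

Literals are equations $s\approx t$ and inequations $s\not\approx t$ between
first-order terms, with the two sides unordered. The complement of $L$ is
$\comp(L)$. Clauses are finite multisets of literals. A \emph{closure}
$C\cdot\sigma$ pairs a clause with a substitution that makes it ground. Most
general unifiers are idempotent, so $\mu\theta=\theta$ if $\mu$ is the mgu of a
problem that $\theta$ solves.

We fix a \emph{desired} term ordering $\prec_T$: a well-founded rewrite ordering
that is total on ground terms and has finitely many ground terms below each ground
term. Ground literals are compared through the multisets $\{s,t\}$ for
$s\approx t$ and $\{s,s,t,t\}$ for $s\not\approx t$. A ground literal or clause is
\emph{below} a ground term $\beta$ if all its terms are smaller than $\beta$. Thus
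finitely many literals are below $\beta$. By $\gnd_{\prec_T\beta}(N)$ we denote
the ground instances of clauses from $N$ that are below $\beta$.

For a sequence $\Gamma$ of ground literals, $\conv(\Gamma)$ is a convergent
rewrite system, oriented by $\prec_T$, that is equivalent to the equations in
$\Gamma$. We write $t\nf{\Gamma}$ and $L\nf{\Gamma}$ for normal forms. Since
$t\nf{\Gamma}$ is the least term equal to $t$ modulo these equations, it does not
depend on the choice of the system. A substitution is irreducible if the terms in
its codomain are.

We use two textbook results~\cite{BN98}. The multiset extension of a well-founded
ordering is well-founded. And by the critical pair theorem~\cite{KB70}, a
terminating ground rewrite system is convergent if $l[r']_p$ and $r$ have a common
reduct for all rules $l\to r$ and $l'\to r'$ with $l|_p=l'$.

\begin{definition}[Redundancy~\cite{BG94}]
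Given an ordering $\prec$ on ground clauses, a clause is \emph{redundant} with
respect to $N$ if each of its ground instances $C$ follows from the ground
instances $C'\preceq C$ of clauses in $N$.
\end{definition}

\section{The \SCLEQ\ Calculus}\label{sec:calculus}

This section restates the calculus of~\cite{LW22}.

\begin{definition}[Trail]
Let $\Gamma=[L_1,\dots,L_n]$ be a sequence of ground literals, and write
$\Gamma_i$ for its prefix of length $i$. A ground literal $K$ is \emph{true} in
$\Gamma$ if $\Gamma\models K$, \emph{false} if $\Gamma\models\comp(K)$, and
\emph{defined} if it is true or false. A ground clause is false if all its
literals are. The terms \emph{$\beta$-false} and \emph{$\beta$-defined} add the
requirement of being below $\beta$.

$\Gamma$ is a \emph{trail} if it is consistent and each $L_i$ is undefined in
$\Gamma_{i-1}$ and irreducible by $\conv(\Gamma_{i-1})$. Each $L_i$ is annotated
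with a \emph{level}, non-decreasing in $i$, and with a \emph{justification}
$(L\lor C)\cdot\sigma$ where $L\sigma=L_i$. The literals of $C\sigma$ are the
\emph{side literals} of $L_i$.
\end{definition}

\begin{definition}[Rank and Level]
The \emph{rank} of a literal $K$ defined in $\Gamma$ is the least $i$ such that
$K$ is defined in $\Gamma_i$. If $i>0$, then $L_i$ is the \emph{defining literal}
of $K$, and $K$ has the level of $L_i$. If $i=0$, then $K$ has level $0$. The rank
and the level of a clause are the maxima over its literals, and $0$ for the empty
clause.
\end{definition}

In~\cite{LW22} the defining literal is the earliest literal at which a minimal
subsequence defining $K$ can end. This is the same literal $L_i$. In terms of
ranks, the eleven cases of the trail induced ordering amount to the following
list.

\begin{definition}[Trail Induced Ordering]
The ordering $\tord$ arranges the ground literals as follows.
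\begin{enumerate}
\item First come the $\beta$-defined literals of level $0$, sorted by $\prec_T$.
\item Then, for each $L_i$ of positive level in turn, come $L_i$, $\comp(L_i)$,
  and the other $\beta$-defined literals of rank $i$, the latter sorted by
  $\prec_T$.
\item Last come all remaining literals, sorted by $\prec_T$.
\end{enumerate}
Ground clauses are compared by the multiset extension.
\end{definition}

Being a concatenation of totally ordered blocks, $\tord$ is a total ordering. We
will use the following property, which can be read off the list.
\begin{description}
\item[(O)] Let $L_i$ have positive level. Among the $\beta$-false literals, those
of rank less than $i$ are smaller than $\comp(L_i)$, and all others are greater
than or equal to $\comp(L_i)$.
\end{description}

A \emph{rewrite step} is a closure $(L\lor C)\cdot\sigma$ with a distinguished
literal $L$. We call $L\sigma$ its \emph{rewrite literal} and the literals of
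$C\sigma$ its side literals. In particular, justifications are rewrite steps.

\begin{definition}[Rewrite Inference]
Let $(l\approx r\lor C_1)\cdot\sigma_1$ and $(L\lor C_2)\cdot\sigma_2$ be rewrite
steps, renamed apart, with $r\sigma_1\prec_T l\sigma_1$ and
$L\sigma_2|_p=l\sigma_1$. Let $L\delta$ be the most general instance of $L$ that
has the position $p$ and still has $L\sigma_2$ as an instance, where $\delta$
introduces only fresh variables. Extend $\sigma_1\sigma_2$ to $\theta$ with
$L\delta\theta=L\sigma_2$, and let $\mu=\mgu(L\delta|_p,l)$. The conclusion of the
\emph{rewrite inference} is the step
$(L\delta[r]_p\lor C_1\lor C_2\delta)\mu\cdot\theta$ with its first literal
distinguished.
\end{definition}

The mgu exists because $\theta$ is a unifier. The new clause is obtained by
instantiation and paramodulation, so it follows from the two premises. Since
$\mu\theta=\theta$, its ground instance is
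\begin{equation}\label{eq:ground}
L\sigma_2[r\sigma_1]_p\lor C_1\sigma_1\lor C_2\sigma_2 .
\end{equation}

\begin{definition}[Reduction Chain, Refutation]
A \emph{reduction chain} from a sequence $S$ of annotated literals is a sequence
of rewrite steps, each a justification from $S$ or the conclusion of a rewrite
inference from earlier steps. It \emph{derives} the rewrite literal of its last
step. For an annotated literal $K$, a minimal chain from $\Gamma,K$ that derives
$K\nf{\Gamma}$ is a \emph{reduction chain application} to $K$. A minimal chain from
$\Gamma,K$ that derives an inequation $s\not\approx s$ is a \emph{refutation} of $K$.
\end{definition}

Minimal means that no step can be omitted. The next lemma, a standard ground
completion argument, provides the chains we need, and a shortest such chain is
minimal.

\begin{lemma}[Reduction Chains]\label{lem:chains}
Let $S$ be a finite sequence of annotated literals below $\beta$.
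\begin{enumerate}
\item In a chain from $S$, all rewrite literals are below $\beta$, and all side
  literals are side literals of members of $S$.
\item If $K\in S$ and $S'$ is a prefix of $S$, some chain from $S$ derives
  $K\nf{S'}$.
\item If $S$ is inconsistent, some chain from $S$ derives an inequation
  $s\not\approx s$.
\end{enumerate}
\end{lemma}

\subsection{The \SCLEQ\ Inference Rules}

A state consists of a trail $\Gamma$, the input clauses $N$, the learned clauses
$U$, the bound $\beta$, a level $k$, and a status. We suppress $N$ and $\beta$ and
write $(\Gamma;U;k;D)$. The status $D$ is $\top$, $\bot$, or a closure
$C\cdot\sigma$. In the last case we call $C\sigma$ the \emph{conflict clause}. A
\emph{run} is a sequence of rule applications starting in
$(\epsilon;\emptyset;0;\top)$. In the first three rules, $\sigma$ is grounding and
irreducible by $\conv(\Gamma)$.

\calcrule{Propagate}{(\Gamma;U;k;\top)}{(\Gamma,K^{k:I};U;k;\top)}
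{if $C_0\lor C_1\lor L\in N\cup U$, the clause $(C_0\lor L)\sigma$ is below
$\beta$, $C_0\sigma$ is false and $L\sigma$ is undefined in $\Gamma$, and
$C_1\sigma$ consists of zero or more copies of $L\sigma$. Here
$K=L\sigma\nf{\Gamma}$, and $I$ is the last step of a reduction chain application
to $L\sigma$ annotated with $(L\lor C_0)\mu\cdot\sigma$, where $\mu$ is the mgu of
$L$ and the literals of $C_1$.}

\calcrule{Decide}{(\Gamma;U;k;\top)}
{(\Gamma,K^{k+1:(L'\lor\comp(L'))\cdot\tau};U;k+1;\top)}
{if $C_0\lor L\in N\cup U$, the clause $(C_0\lor L)\sigma$ is below $\beta$,
$C_0\sigma$ is not false and $L\sigma$ is undefined in $\Gamma$. Here
$(L'\lor C')\cdot\tau$ is the last step of a reduction chain application to
$L\sigma$ annotated with $(L\lor C_0)\cdot\sigma$, and
$K=L'\tau=L\sigma\nf{\Gamma}$.}

\calcrule{Conflict}{(\Gamma;U;k;\top)}{(\Gamma;U;k;D)}
{if $C\in N\cup U$ and $C\sigma$ is $\beta$-false in $\Gamma$. Here $D=\bot$ if
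$C\sigma$ has level $0$, and $D=C\cdot\sigma$ otherwise.}

\medskip\noindent
Literals added by Decide are \emph{decisions}, and the others are
\emph{propagated}. The next five rules make up \emph{conflict resolution}.

\calcrule{Skip}{(\Gamma,K,L;U;k;C\cdot\sigma)}{(\Gamma,K;U;k';C\cdot\sigma)}
{if $C\sigma$ is $\beta$-false in $\Gamma,K$. Here $k'$ is the level of $K$.}

\calcrule{Explore-Refutation}{(\Gamma;U;k;(C\lor L)\cdot\sigma)}
{(\Gamma;U;k;C'\cdot\tau)}
{if $L\sigma$ is strictly $\tord$-maximal in $(C\lor L)\sigma$ and its defining
literal is the last literal of $\Gamma$. Here $C'\cdot\tau$ is a step in a
refutation of $L\sigma$, annotated with $(L\lor C)\cdot\sigma$, such that $C'\tau$
is $\beta$-false in $\Gamma$ and $C'\tau\tord(C\lor L)\sigma$.\footnote{The
refutation and the truth values refer to the whole trail, including its last
literal, as in the proofs and examples of~\cite{LW22}.}}

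\calcrule{Factorize}{(\Gamma;U;k;(C\lor L\lor L')\cdot\sigma)}
{(\Gamma;U;k;(C\lor L)\mu\cdot\sigma)}
{if $L\sigma=L'\sigma$. Here $\mu=\mgu(L,L')$.}

\calcrule{Equality-Resolution}{(\Gamma;U;k;(C\lor s\not\approx t)\cdot\sigma)}
{(\Gamma;U;k;C\mu\cdot\sigma)}
{if $s\sigma=t\sigma$. Here $\mu=\mgu(s,t)$.}

\calcrule{Backtrack}{(\Gamma,K,\Gamma';U;k;(C\lor L)\cdot\sigma)}
{(\Gamma;U\cup\{C\lor L\};k';\top)}
{if $C\sigma$ has level less than $k$, and $\Gamma,K$ is the shortest prefix of
the trail such that some ground instance of $C\lor L$ is $\beta$-false in
$\Gamma,K$ but not in $\Gamma$. Here $k'$ is the number of decisions in $\Gamma$.
We call $(C\lor L)\sigma$ the \emph{learned instance}.}

\calcrule{Grow}{(\Gamma;U;k;\top)}{(\epsilon;U;0;\top)}
{where $\beta$ is replaced by a greater ground term.}

\medskip\noindent
The restriction to irreducible substitutions is harmless.

\begin{lemma}[Irreducible Instances]\label{lem:irred}
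Let $\Gamma$ be a trail and $C\sigma$ a ground clause below $\beta$. There is a
substitution $\sigma'$, irreducible by $\conv(\Gamma)$, such that $C\sigma'$ is
ground and below $\beta$, and for all $L\in C$ the literals $L\sigma$ and
$L\sigma'$ are equivalent under $\Gamma$, and identical if $L\sigma$ is
irreducible.
\end{lemma}

\section{Soundness and Completeness}\label{sec:complete}

We begin with the invariants that hold in all runs.

\begin{lemma}[Invariants]\label{lem:inv}
Every state $(\Gamma;U;k;D)$ of a run, with $\Gamma=[L_1,\dots,L_n]$, has the
following properties.
\begin{enumerate}
\item $\Gamma$ is a trail below $\beta$ with $k$ decisions, and the level of $L_i$
  is the number of decisions in $\Gamma_i$.
\item The side literals of a propagated $L_i$ are $\beta$-false in $\Gamma_{i-1}$.
  The only side literal of a decision $L_i$ is $\comp(L_i)$.
\item The conflict clause, if there is one, is $\beta$-false in $\Gamma$.
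\item $N$ entails $U$ and the clauses of all closures in the state.
\end{enumerate}
\end{lemma}

\begin{definition}[Refuting State]
A state is \emph{refuting} if its status is $\bot$ or its conflict clause has
level $0$.
\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
If a run reaches a refuting state, then $N$ is unsatisfiable.
\end{theorem}

Completeness concerns the regular runs of~\cite{LW22}.

\begin{definition}[Regular Run]
A run is \emph{regular} if it obeys these conditions.
\begin{description}
\item[(R1)] Conflict and Factorize are applied whenever possible.
\item[(R2)] At level $k=0$, Decide is not applied if Propagate is applicable.
\item[(R3)] Decide does not add $L$ if Propagate could add $\comp(L)$ with a
  justification whose clause is in $N\cup U$.
\item[(R4)] Backtrack needs an earlier Skip in the same conflict resolution,
  unless Conflict directly followed Decide.
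\item[(R5)] If Conflict directly followed Decide, Backtrack needs the complement
  of the last trail literal to occur in the conflict clause.
\end{description}
\end{definition}

The following notion connects what regularity forbids with what conflict
resolution produces.

\begin{definition}[Move, Blocking]
A \emph{move} is an application of Propagate or Decide that extends a trail
$\Delta$ to $\Delta,L$. Two moves are the same if they agree in the rule and,
ignoring annotations, in $\Delta$ and $L$. A ground clause \emph{blocks} the move
if
\begin{enumerate}
\item it is $\beta$-false in $\Delta$, or
\item the rule is Decide and the clause is $C\lor\comp(L)$ with $C$ $\beta$-false
  in $\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}[Blocked Moves]\label{lem:blocked}
A regular run never makes a move that is blocked by a ground instance of the
current $N\cup U$.
\end{lemma}

\begin{lemma}[Learning]\label{lem:learn}
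In a regular run, every application of Conflict that does not yield $\bot$
directly follows a move. If the ensuing conflict resolution ends with Backtrack,
the learned instance blocks that move.
\end{lemma}

Hence every learned clause uses up one of finitely many moves.

\begin{lemma}[Termination]\label{lem:term}
Every regular run without Grow is finite.
\end{lemma}

It remains to see where a run can end. Call a regular run \emph{extendable} if a
rule other than Grow can be applied to its last state without violating
regularity.

\begin{lemma}[Progress in Conflict Resolution]\label{lem:progconf}
A regular run whose last state has a conflict clause of positive level is
extendable.
\end{lemma}

\begin{lemma}[Progress in Model Building]\label{lem:progtop}
A regular run whose last state is $(\Gamma;U;k;\top)$ is extendable, unless
$\Gamma\models\gnd_{\prec_T\beta}(N)$.
\end{lemma}

\begin{theorem}[Refutational Completeness]\label{thm:main}
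Let $\prec_T$ be a desired term ordering, $N$ a clause set, and $\beta$ a ground
term such that $\gnd_{\prec_T\beta}(N)$ is unsatisfiable. Then every regular run
without Grow is finite, and it is extendable unless its last state is refuting.
\end{theorem}

So if every conflict clause of level $0$ is replaced by $\bot$, as rule Conflict
does with the first one, then every regular run without Grow terminates by
deriving $\bot$. This is the completeness theorem of~\cite{LW22}. For runs in which
no such clause arises, no replacement is needed. For the others,
Example~\ref{ex:stuck} shows that it cannot simply be dropped.

Although non-redundancy was not used above, it follows from the same two lemmas on
blocking.

\begin{corollary}[Non-Redundant Learning]\label{cor:nonred}
A clause learned in a regular run is not redundant with respect to $\tord$ and
$N\cup U$, where $\Gamma$ and $U$ are taken at the preceding application of
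Conflict.
\end{corollary}

\section{Discussion}\label{sec:discussion}

The bound on the number of learned clauses rests on Lemmas~\ref{lem:blocked}
and~\ref{lem:learn}. Their proofs use neither the trail induced ordering nor the
way in which conflict clauses are derived. The ordering is needed for completeness
only within a single conflict resolution, where it limits the number of steps and
singles out the literal to be explored.

The proofs never rely on (R2) or on the precedence of Factorize, so our results
remain true without these two conditions. In particular, completeness in the sense
of Theorem~\ref{thm:main} does not require exhaustive propagation at level $0$. The
proofs also apply unchanged if (R3) is read as covering all propagations, whatever
their justification.

For use with simplifications, \cite{LW22} adds a rule Restart that empties the
trail. It can be repeated forever and is therefore left out of the runs considered
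here. A blocked move stays blocked after a restart, so the termination argument
tolerates finitely many of them.

\newpage
\section*{Appendix}

\subsection*{Proofs}

\subsubsection*{Proof of Lemma~\ref{lem:chains} (Reduction Chains).}
Claim 1 follows from~\eqref{eq:ground} by induction along the chain.

For claim 2, let $E$ be the set of equations derived by chains from $S'$. It
contains the equations of $S'$ and, by~\eqref{eq:ground}, follows from them. The
system $R=\{l\to r\mid l\approx r\in E,\ r\prec_T l\}$ terminates. If $l\to r$ and
$l'\to r'$ are in $R$ and $l|_p=l'$, one rewrite inference shows
$l[r']_p\approx r\in E$. So these two terms are identical or form a rule of $R$.
Hence $R$ is convergent and rewrites $K$ to $K\nf{S'}$, and each of these rewrites
is a rewrite inference.

For claim 3, the ground terms modulo the equations of $S$ are not a model of $S$.
So $S$ contains an inequation whose two sides have the same normal form. Apply
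claim 2 to it with $S'=S$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:irred} (Irreducible Instances).}
Put $x\sigma'=x\sigma\nf{\Gamma}$ for the variables $x$ of $C$. Then
$\conv(\Gamma)$ rewrites each $L\sigma$ to $L\sigma'$ in zero or more steps, which
gives all claims. \qed

\subsubsection*{Proof of Lemma~\ref{lem:inv} (Invariants).}
We use induction along the run. Propagate and Decide add the normal form of an
undefined literal below $\beta$. This normal form is irreducible, below $\beta$
and undefined, so the result is a trail. By Lemma~\ref{lem:chains}.1, the side
literals of a newly propagated literal come from $C_0\sigma$ or are side literals
of $\Gamma$, so they are $\beta$-false in $\Gamma$. All other rules keep the trail
or pass to a prefix, and each rule sets $k$ to the number of decisions. This gives
1 and 2.

Property 3 is a side condition of Conflict, Skip and Explore-Refutation. Factorize
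and Equality-Resolution only delete a literal from the conflict clause, because
$\mu\sigma=\sigma$. For 4, every new clause is a tautology or arises from clauses
already present by instantiation, factoring, equality resolution and
paramodulation. \qed

\subsubsection*{Proof of Theorem~\ref{thm:sound} (Soundness).}
The trail literals of level $0$ are propagated. By Lemma~\ref{lem:inv}.2,
Lemma~\ref{lem:inv}.4 and induction along the trail, $N$ entails each of them. In a
refuting state they falsify a ground clause that $N$ also entails: the conflict
clause, or the instance that Conflict turned into $\bot$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:blocked} (Blocked Moves).}
Suppose that an instance of $N\cup U$ blocks a move from $\Delta$ to $\Delta,L$.
Since $L$ is irreducible by $\conv(\Delta)$, Lemma~\ref{lem:irred} lets us assume
that the substitution of this instance is irreducible too. If the instance is
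$\beta$-false in $\Delta$, then Conflict is applicable and the move violates (R1).
Otherwise the move decides $L$, and the instance is $C\lor\comp(L)$ with $C$
$\beta$-false in $\Delta$. The literal $\comp(L)$ is undefined, irreducible and
below $\beta$. So Propagate can add it, with empty $C_1$ and a chain of one step,
and the justification is the clause from $N\cup U$ itself. The move violates
(R3). \qed

\subsubsection*{Proof of Lemma~\ref{lem:learn} (Learning).}
We prove the first claim by induction along the run. If Conflict does not follow a
move, then the trail is empty or the previous rule was Backtrack. It suffices to
show that all $\beta$-false instances of $N\cup U$ then have rank $0$, so that
Conflict yields $\bot$. This is clear for the empty trail. In the other case, by
induction, the conflict resolution just completed began after a move from some
$\Delta$ to $\Delta,L$. Backtrack has left a prefix $\Gamma$ of $\Delta$. By
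Lemma~\ref{lem:blocked}, no instance of an old clause is $\beta$-false in
$\Delta$, and hence none is in $\Gamma$. If an instance of the new clause were
$\beta$-false in $\Gamma$ with rank $i>0$, then $\Gamma_i$ would be a shorter
prefix with the property required by Backtrack, which is impossible.

For the second claim, let the move lead from $\Delta$ to $\Delta,L$. If Skip is
applied, the learned instance is $\beta$-false in a prefix of $\Delta$, and hence
in $\Delta$. Otherwise the trail is still $\Delta,L$ when Backtrack is applied. By
(R4) the move is a decision, and by (R5) the learned instance has the form
$C\lor\comp(L)$. Backtrack admits only one literal occurrence of level $k$, and
$\comp(L)$ has level $k$. So $C$ has smaller level and is $\beta$-false in
$\Delta$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:term} (Termination).}
A trail consists of distinct literals below $\beta$, so there are finitely many
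moves. By Lemma~\ref{lem:learn}, each Backtrack adds to $U$ a clause with an
instance that blocks the latest move. By Lemma~\ref{lem:blocked}, that move is
never made again. Hence Backtrack is applied finitely often.

A part of the run without Backtrack consists of moves, then at most one Conflict,
then conflict resolution steps. Moves lengthen the trail and Skip shortens it, so
both occur finitely often. The remaining three rules keep the trail $\Gamma$ and
decrease the conflict clause in $\tord$. This is well-founded on clauses below
$\beta$, being the multiset extension of an ordering on a finite set. \qed

\subsubsection*{Proof of Lemma~\ref{lem:progconf} (Progress in Conflict Resolution).}
Let $\Gamma=[L_1,\dots,L_n]$ be the trail and $C$ the conflict clause. If $C$
contains a literal twice, Factorize applies. If $C$ has rank less than $n$, Skip
applies; here $n\geq 2$ because the rank is positive. So assume that $C$ has no
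duplicates and has rank $n$. Then $L_n$ has level $k>0$, and by (O) the greatest
literal $K$ of $C$ has rank $n$. There are two cases.
\begin{enumerate}
\item $L_n$ is a decision and $K=\comp(L_n)$. By (O) the other literals of $C$ have
  rank less than $n$, hence level less than $k$. The prefix required by Backtrack
  exists, since $C$ is $\beta$-false in $\Gamma_n$ but not in $\Gamma_{n-1}$. So
  Backtrack applies, and it satisfies (R5). By Lemma~\ref{lem:learn}, Conflict
  followed a move. If that move was a propagation, its literal has been removed by
  Skip, because the trail now ends in a decision. So (R4) is satisfied as well.
\item Otherwise we apply Explore-Refutation. As $\Gamma,K$ is inconsistent,
  Lemma~\ref{lem:chains}.3 gives a refutation of $K$. Take its last step. By
  Lemma~\ref{lem:chains}.1 and Lemma~\ref{lem:inv}.2, each literal in the ground
  clause of this step is $\beta$-false in $\Gamma$ and is
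  \begin{itemize}
  \item a literal of $C$ other than $K$, or
  \item a literal of rank less than $n$, namely $s\not\approx s$ or a side literal
    of the trail, or
  \item $\comp(L_n)$, where $L_n$ is a decision and therefore $K\neq\comp(L_n)$.
  \end{itemize}
  By the choice of $K$ and by (O), all these literals are smaller than $K$. So the
  clause is $\beta$-false and smaller than $C$, as the rule requires. \qed
\end{enumerate}

\subsubsection*{Proof of Lemma~\ref{lem:progtop} (Progress in Model Building).}
If $\Gamma\not\models\gnd_{\prec_T\beta}(N)$, some $C\in N$ has an instance
$C\sigma$ below $\beta$ without a true literal. By Lemma~\ref{lem:irred} we may
take $\sigma$ irreducible. If $C\sigma$ is false, Conflict applies. Otherwise
$C=C_0\lor L$ with $L\sigma$ undefined, and Lemma~\ref{lem:chains}.2 gives a
reduction chain application to $L\sigma$. Then Propagate applies if $C_0\sigma$ is
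false, and Decide applies if it is not. Regularity forbids Propagate only when
Conflict applies, and Decide only when Conflict or Propagate applies. So one of
the three rules extends the run. \qed

\subsubsection*{Proof of Theorem~\ref{thm:main} (Refutational Completeness).}
The run is finite by Lemma~\ref{lem:term}. If its last state is not refuting, it
has a conflict clause of positive level or the status $\top$. In the first case
the run is extendable by Lemma~\ref{lem:progconf}. In the second it is extendable
by Lemma~\ref{lem:progtop}, since a consistent trail cannot entail the
unsatisfiable set $\gnd_{\prec_T\beta}(N)$. \qed

\subsubsection*{Proof of Corollary~\ref{cor:nonred} (Non-Redundant Learning).}
By Lemma~\ref{lem:learn}, $\Gamma=\Delta,L$ results from a move that the learned
instance $C$ blocks. The literal $L$ has positive level, since Conflict did not
yield $\bot$. Suppose that $C$ follows from instances of $N\cup U$ that are not
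greater than $C$. Their literals are $\beta$-defined in $\Gamma$, because the
$\beta$-defined literals come first in $\tord$. Since $\Gamma$ is consistent and
falsifies $C$, one of these instances, say $C'$, is $\beta$-false in $\Gamma$.

By (O), a clause that is $\beta$-false in $\Gamma$ blocks the move exactly if all
its literals are smaller than $\comp(L)$, except possibly for one occurrence of
$\comp(L)$ when the move is a decision. This property passes from $C$ to any clause
that is not greater in the multiset ordering. So $C'$ blocks the move, contrary to
Lemma~\ref{lem:blocked}. \qed

\subsection*{Further Examples}

\begin{example}[A Stuck Conflict Clause of Level Zero]\label{ex:stuck}
Let the signature consist of the constants
$o\prec_T p\prec_T q\prec_T w\prec_T b\prec_T a\prec_T\beta$. Write $P$, $Q$, $W$,
$B$, $A$ for the equations $p\approx o$, $q\approx o$, $w\approx o$, $b\approx o$,
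$a\approx o$. These five atoms are logically independent, and none of them rewrites
another. The clause set
\begin{center}
$N:=\{A,\;\; B,\;\; A\lor W,\;\; \neg A\lor\neg B\lor\neg P\lor Q,\;\;
\neg P\lor\neg Q,\;\; P\lor Q,\;\; P\lor\neg Q\}$
\end{center}
is ground, below $\beta$ and unsatisfiable. In the following run, superscripts are
levels. ``Resolve'' stands for Explore-Refutation with the last step of the
refutation, then Factorize where applicable, then Equality-Resolution on
$o\not\approx o$. Its effect is a propositional resolution step with the
justification of the last trail literal.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
Rules & Trail & Status\\ \hline
Propagate twice & $A^0,B^0$ & $\top$\\
Decide twice & $A^0,B^0,W^1,P^2$ & $\top$\\
Propagate, Conflict & $A^0,B^0,W^1,P^2,Q^2$ & $\neg P\lor\neg Q$\\
Resolve, Skip & $A^0,B^0,W^1,P^2$ & $\neg A\lor\neg B\lor\neg P$\\
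Backtrack & $A^0,B^0,W^1$ & $\top$\\
Propagate & $A^0,B^0,W^1,\neg P^1$ & $\top$\\
Propagate, Conflict & $A^0,B^0,W^1,\neg P^1,Q^1$ & $P\lor\neg Q$\\
Resolve, Skip & $A^0,B^0,W^1,\neg P^1$ & $P$\\
Resolve & $A^0,B^0,W^1,\neg P^1$ & $\neg A\lor\neg B$\\
Skip twice & $A^0,B^0$ & $\neg A\lor\neg B$
\end{tabular}
\end{center}
The decisions $W$ and $P$ come from $A\lor W$ and $P\lor Q$. The literal $Q$ is
propagated first from $\neg A\lor\neg B\lor\neg P\lor Q$ and later from $P\lor Q$,
and $\neg P$ is propagated from the learned clause. The run is regular: nothing can
be propagated at either decision, Conflict and Factorize are applied as soon as
possible, and the only Backtrack follows a Skip in a conflict caused by Propagate.

No rule applies to the last state. Backtrack would need a level less than $k=0$.
Skip fails because $\neg B$ is not false in $[A]$. There is nothing to factorize
and no literal $s\not\approx s$. Literals of level $0$ are ordered by $\prec_T$, so
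the maximal literal is $\neg A$. Its defining literal $A$ is not the last one on
the trail, which rules out Explore-Refutation. The other rules need the status
$\top$. Thus the run ends in a refuting state whose status is not $\bot$.

The auxiliary lemma of~\cite{LW22} that excludes conflict clauses of level $0$
argues that a literal whose side literals have level $0$ would have been propagated
before the first decision. Here $\neg P$ is such a literal, but its clause is
learned only after that decision, and Backtrack returns to level $1$.
\end{example}

\end{document}
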